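\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{A Bound on the Dynamical Love Number without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known upper bounds on the dynamical Love number $\lambda_2$ of a star require
the lowest frequency of its tidal spectrum. They give no information when
$g$-modes accumulate at zero frequency, and in general relativity they also
assume a positive spectral representation. We remove both inputs. From the
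Einstein--Euler equations we prove that every non-rotating, convectively stable
perfect-fluid star without a light ring obeys
$\lambda_2\le\lambda_0\,[5R^3/(4M)+18M^2]$ in the electric quadrupole channel.
Here $\lambda_0$ is the static Love number, and $\lambda_2$ is renormalized at the
scale $1/M$ in an explicit scheme. The gap is thus replaced by the Kelvin
frequency, which depends only on the mass $M$ and radius $R$. The constant $5/4$
is optimal and scheme independent. For Newtonian stars we find the sharp bound at
given $M$, $R$ and $\lambda_0$ for every multipole, and use it to strengthen the
Schwarz--Pick inequality at all Euclidean frequencies.
\end{abstract}

\section{Introduction and summary of the results}
\label{sec:intro}

A neutron star in a binary is stretched by its companion, and the induced
quadrupole changes the phase of the emitted gravitational
waves~\cite{FH,Hinderer}. The ratio of the quadrupole to the tide is a function of
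frequency, $\chi(\omega)=\lambda_0+\lambda_2\omega^2+\dots$. The static Love
number $\lambda_0$ measures how easily the star deforms, and the dynamical Love
number $\lambda_2$ measures the inertia of the deformation.

How large can $\lambda_2$ be? Kehagias and Riotto~\cite{KR} showed that a response
with a positive spectral measure supported above $\omega_{\rm gap}$, and with
high-frequency limit $\lambda_\infty$, obeys
\begin{equation}
\lambda_2\le\frac{\lambda_0-\lambda_\infty}{\omega_{\rm gap}^2}.
\label{eq:KR}
\end{equation}
They later compared this bound with relativistic calculations and discussed the
running of $\lambda_2$~\cite{KR2}. Apostolidis, Longo, Salehian and Santoni
derived a hierarchy of related moment inequalities~\cite{ALSS}. The strongest
relativistic result we know is that of McLoughlin and Solon~\cite{MS}, who use the
surface impedance to bound all dynamical Love numbers in terms of $\lambda_0$,
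$M$, $R$ and the lowest resonance of the body. For electric tides on relativistic
stars, the positivity that their argument needs was checked numerically.

Each of these upper bounds needs a gap. A neutron star, however, is stratified by
its composition~\cite{RG}. As a perfect fluid it has infinitely many tidally
coupled $g$-modes~\cite{Lai}, whose frequencies accumulate at zero. However weak
their coupling, they make the right-hand side of Eq.~\eqref{eq:KR} infinite.

We show that no gap is needed. We use units $G=1$ and unit speed of light, and
define $\lambda_2$ by approaching $\omega=0$ along the imaginary axis.

\begin{theorem}
\label{th:GR}
Consider a static spherical perfect-fluid star in general relativity that is
convectively stable and has no light ring, in the sense of conditions (i)--(iii)
of Section~\ref{sec:response}. Its electric quadrupolar Love numbers satisfy
$\lambda_0>0$ and, at every scale $\mu$ in the scheme of
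subsection~\ref{sec:scheme},
\begin{equation}
\lambda_2(\mu)\le\lambda_0\left[\frac{5R^3}{4M}
+M^2\left(3+\frac{19M}{R-2M}-\frac{428}{105}\ln\mu R\right)\right]
-\frac{64}{45}M^7\ln\mu M .
\label{eq:main}
\end{equation}
In particular,
\begin{equation}
\lambda_2(1/M)\le\lambda_0\left(\frac{5R^3}{4M}+18M^2\right).
\label{eq:simple}
\end{equation}
The constant $5/4$ cannot be lowered.
\end{theorem}

The leading term has the form of Eq.~\eqref{eq:KR}, with the gap replaced by the
quadrupolar frequency of Kelvin's uniform liquid sphere~\cite{Kelvin},
\begin{equation}
\omega_{\rm K}^2=\frac{2\ell(\ell-1)}{2\ell+1}\frac{M}{R^3}.
\end{equation}
The second term of Eq.~\eqref{eq:simple} has the form of a finite counterterm.
In Newtonian gravity we obtain the sharp bound for every $\ell\ge2$
(Theorem~\ref{th:N}). For the quadrupole, with $k_2=3\lambda_0/(2R^5)$, it implies
\begin{equation}
\lambda_2\le\frac{7+9k_2}{11}\,\frac{R^3}{M}\,\lambda_0
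\le\frac{\lambda_0}{\omega_{\rm K}^2}.
\label{eq:Nintro}
\end{equation}

The argument has several precedents. Writing the energy derivative of a response
as a norm of the static solution is the idea behind the effective-range
formula and Wigner's causality bound~\cite{Bethe,Wigner}. Here the norm is the
kinetic energy of the incompressible equilibrium tide of Zahn~\cite{Zahn}, whose
relativistic version was used recently to compute tidal heating~\cite{SV}. That
tide depends only on the equilibrium profile. Our main step is to bound its
kinetic energy, for all admissible profiles at once, by a quadratic form in the
surface data.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Physical input & Mathematical consequence & Where\\
\midrule
$\rho,p\ge0$ & the static tide stays in a cone; $\lambda_0>0$ & Eq.~\eqref{eq:cone}\\
convective stability & the matter variables lie in a triangle & Eq.~\eqref{eq:triangle}\\
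convective stability, no light ring & $\lambda_2$ is at most a kinetic integral & Eq.~\eqref{eq:kin}\\
all of the above & the integral is bounded by surface data & Lemma~\ref{lem:F}\\
\bottomrule
\end{tabular}
\caption{The role of each assumption in the proof of Theorem~\ref{th:GR}.}
\label{tab:logic}
\end{table}

Section~\ref{sec:response} defines the response, and Section~\ref{sec:kinetic}
bounds $\lambda_2$ by a kinetic integral. Sections~\ref{sec:GR} and~\ref{sec:N}
estimate this integral for relativistic and Newtonian stars, and
Section~\ref{sec:conclusions} concludes. Two appendices contain the low-frequency
estimate and the algebra. Table~\ref{tab:logic} shows where each assumption
enters.

\section{The tidal response function}
\label{sec:response}

The background metric is $\dd s^2=-e^{2\phi}\dd t^2+E\,\dd r^2+r^2\dd S^2$, with
$E=(1-2m/r)^{-1}$. The energy density is $\rho$, the pressure is $p$, and
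$c_s^2\in(0,\infty]$ is the squared adiabatic sound speed. A dot always denotes
$r\,\dd/\dd r$. In terms of
\begin{equation}
x=\dot\phi,\qquad u=4\pi r^2E(\rho+p),\qquad j=4\pi r^2Ep,\qquad
D=1+2x,\qquad c=x/D,
\end{equation}
the Tolman--Oppenheimer--Volkoff equations give
\begin{equation}
E=D-2j,\qquad \dot E=2(u-x)E,\qquad \dot x=u(1+x)+2j-xD,\qquad
\dot p=-(\rho+p)x .
\label{eq:TOV}
\end{equation}
Outside the star $u=j=0$ and $c=M/r$. We make three assumptions.
\begin{itemize}
\item[(i)] The star is smooth at the centre and piecewise smooth elsewhere, with
$\rho,p>0$ for $r<R$ and $p(R)=0$.
\item[(ii)] It is convectively stable:
$\cS\equiv(c_s^{-2}\,\dd p/\dd r-\dd\rho/\dd r)/(\rho+p)\ge0$, and $\rho$ drops
outward at any discontinuity. Barotropic regions, where $\cS=0$, are allowed.
\item[(iii)] $x\le1$ everywhere.
\end{itemize}
Light rings are the radii at which $x=1$. Since $x(0)=0$, condition (iii) holds
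for every star without one. It implies $R\ge3M$. By (ii) the density does not
increase outward, so $4\pi r^3\rho\le3m$. Using $Em/r=x-j$, we find that $(u,j)$
lies in the triangle
\begin{equation}
0\le j\le u,\qquad u+2j\le3x,
\label{eq:triangle}
\end{equation}
whose vertices are $(0,0)$, $(3x,0)$ and $(x,x)$.

\subsection{The perturbation equations}

Let $Y$ be an $\ell=2$ harmonic times $e^{-i\omega t}$. In Regge--Wheeler gauge we
write
\begin{equation}
\delta(\dd s^2)=-\left(e^{2\phi}H\dd t^2+EH\dd r^2+r^2K\dd S^2\right)Y
-2r\beta\,\partial_tY\,\dd t\,\dd r .
\end{equation}
The fluid displacement is $\xi^r=r\varepsilon Y$, $\xi^\theta=V\partial_\theta Y$,
and the Lagrangian pressure perturbation is $\Delta p=(\rho+p)PY$. Set
$\Omega^2=\omega^2r^2e^{-2\phi}$ and $\cL\beta=\dot\beta+(1+2x-u)\beta$. In these
variables the linearized Einstein equations~\cite{TC,DL} read
\begin{align}
\dot K&=H+3\beta-(1-x)K-2u\varepsilon,\label{eq:E1}\\
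\dot H&=\dot K-2xH-\Omega^2\beta,\label{eq:E2}\\
\cL\beta&=E(H+K)+4uV,\label{eq:E3}\\
3x\beta&=(2E+x-x^2)K-(3E+x-1)H-2uP+\Omega^2(\beta-EK).\label{eq:E4}
\end{align}
The angular and radial Euler equations are
\begin{align}
P&=\Omega^2V-x\varepsilon-\tfrac12H,\label{eq:Eu1}\\
-\cS P&=\omega^2\Big[re^{-2\phi}(E\varepsilon-\beta)
-\frac{\dd}{\dd r}\big(r^2e^{-2\phi}V\big)\Big].\label{eq:Eu2}
\end{align}
We impose the usual regularity conditions. At the centre $H,K,\beta=O(r^2)$ and
$H-K=O(r^4)$. The functions $\varepsilon$ and $V$ are bounded. The metric
functions are continuous, $\varepsilon$ and $\Delta p$ are continuous inside the
star, and $\Delta p(R)=0$.

We trade $H$ and $K$ for
\begin{equation}
h=-\frac{H}{2x},\qquad \zeta=\frac{H-K}{2x^2},\qquad\text{so that}\qquad
K=-2x(h+x\zeta).
\end{equation}
Equations~\eqref{eq:E1}, \eqref{eq:E4} and \eqref{eq:Eu1} give
$x\dot K=2EK-(3E-1-u)H+\Omega^2(\beta-EK-2uV)$. With Eqs.~\eqref{eq:TOV} and
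\eqref{eq:E2} this becomes
\begin{equation}
\begin{aligned}
\dot h&=2E\zeta-(1+u)h+\frac{\Omega^2}{2x^2}\big[2uV+EK-(1-x)\beta\big],\\
(x^2\zeta)^{\displaystyle\cdot}&=2x^2h-\tfrac12\Omega^2\beta .
\end{aligned}
\label{eq:clairaut}
\end{equation}

\subsection{The static tide}

At $\omega=0$, Eq.~\eqref{eq:clairaut} is a relativistic form of Clairaut's
equation. Its regular solution has $\zeta=h/2$ at the centre, and we take
$h(0)>0$. The off-diagonal couplings are positive, so $h$ and $\zeta$ remain
positive at all radii. The combination $y=2(1+x)h-E\zeta$ obeys
\begin{equation}
\dot h=(3+4x-u)h-2y,\qquad \dot y=Sh-2Ty,
\label{eq:hy}
\end{equation}
where
\begin{equation}
S=8j+\frac{4(1+x)(u+2j)}{x},\qquad T=1+x+\frac{u+2j}{x}.
\end{equation}
Since $S\ge0$ and $y(0)=3h(0)/2$, we have at all radii
\begin{equation}
0<y<2(1+x)h .
\label{eq:cone}
\end{equation}

Outside the star, let $f=1-2M/r$. The growing solution is $H=-r^2f$. It has
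$h=h_T\equiv r^3f^2/(2M)$ and $y=0$. The decaying solution has $\zeta/h\to-1/2$.
Because $h$ and $\zeta$ are both positive, the growing solution enters with a
positive coefficient, which we set to one. In the convention
$Q_{ab}=-\lambda_0E_{ab}$, the decaying part of $H$ is $-3\lambda_0/r^3$ at large
$r$~\cite{Hinderer}. Equation~\eqref{eq:hy} then gives
\begin{equation}
y=\frac{15\lambda_0}{4Mr^2f},\qquad
h=h_T\Big(1+\frac{3\lambda_0w}{r^5}\Big),
\label{eq:ext}
\end{equation}
where $w=5r^5\int_r^\infty\dd r/(r^6f^3)=1+5c+\frac{120}{7}c^2+50c^3+\dots$.
In particular $\lambda_0>0$.

\subsection{The dynamical Love number and the subtraction scheme}
\label{sec:scheme}

Denote the normalized static solution by a subscript $0$. Its Wronskian with a
solution of frequency $\omega$ is
\begin{equation}
\cW=re^{\phi}\sqrt E\,x^2(\zeta_0h-h_0\zeta).
\end{equation}
Outside the star every solution is proportional to $X_T+\chi(\omega)X_R$. Here the
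tide $X_T$ and the response $X_R$ are vacuum solutions, expanded in $\omega^2$.
At $\omega=0$ they reduce to the two parts of Eq.~\eqref{eq:ext}, and $X_R$
contains no admixture of the growing solution. We define
\begin{equation}
\lambda_2=\limsup_{\nu\to0^+}\frac{\lambda_0-\chi(i\nu)}{\nu^2}.
\label{eq:def}
\end{equation}
This is the Taylor coefficient of Refs.~\cite{PP,ADGKPS} whenever that exists.

If $\chi-\lambda_0=O(\omega^2)$, the Wronskian of $X_T+\chi X_R$ is
\begin{equation}
\cW=\tfrac{15}{8}(\chi-\lambda_0)+\omega^2\cW_2(r)+O(\omega^4).
\label{eq:Wext}
\end{equation}
The function $\cW_2$ comes from the $\omega^2$ terms of the basis and is a
quadratic polynomial in $\lambda_0$. Its $\lambda_0^2$ coefficient decays at large
$r$. The other two coefficients can be shifted by constants, by adding static
solutions to the $\omega^2$ terms of the basis. Let $\fp$ denote the constant term
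of a large-$r$ expansion in powers of $r$ and $\ln\mu r$. Our scheme is
\begin{equation}
\fp\cW_2=0 .
\end{equation}
By dimensional analysis, any other scheme that depends only on $M$ and $\mu$
gives $\lambda_2+a_1M^2\lambda_0+a_2M^7$, with numbers $a_1,a_2$ that are the same
for all stars. They are read off from
$\frac{8}{15}\fp\cW_2=-a_1M^2\lambda_0-a_2M^7$ in that scheme, and the same two
terms are then added to Eq.~\eqref{eq:main}.

\section{The kinetic-energy bound}
\label{sec:kinetic}

Write $X=(h,\zeta,\beta,\varepsilon,V)$ and $\Pi=r^3e^{-\phi}\sqrt E$.
Equation~\eqref{eq:clairaut} gives the exact identity
\begin{equation}
\dot\cW=\omega^2\,\Pi\,q[X],\qquad
q[X]=\zeta_0\Big[uV+\tfrac12EK-\tfrac12(1-x)\beta\Big]+\tfrac12h_0\beta .
\label{eq:green}
\end{equation}
We complete the static metric to the \emph{equilibrium tide} $X_0$ by setting
$P=0$, so that no fluid element is compressed. Equations~\eqref{eq:Eu1},
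\eqref{eq:E4} and \eqref{eq:E3} then give $\varepsilon=h$ and
\begin{equation}
\beta_{\rm eq}=\tfrac23\big[(x^2+E-1)h-x(2E+x-x^2)\zeta\big],\qquad
V_{\rm eq}=\tfrac13\big[(1+x)h+(E+x^2)\zeta\big].
\label{eq:eqtide}
\end{equation}
Its kinetic integral is
\begin{equation}
\cN(r)=\int_0^r\Pi\,q[X_0]\,\frac{\dd r}{r}.
\end{equation}
The actual flow need not tend to $X_0$ as $\omega\to0$. In barotropic regions it
generally does not~\cite{Terquem}. The difference, however, can only lower
$\lambda_2$.

\begin{lemma}
\label{lem:kin}
Assume (i)--(iii) and let $\omega=i\nu$ with $\nu$ small. Every non-zero regular
solution can be normalized by $h(R)=h_0(R)$. Then, at each fixed $r\ge R$, one has
$(h,\zeta)=(h_0,\zeta_0)+O(\nu^2)$ and
\begin{equation}
\cW(r)/\omega^2=\cN(r)-\mathcal G(\nu)+O(\nu^2),
\end{equation}
where $\mathcal G(\nu)$ is non-negative, bounded and independent of $r$.
\end{lemma}

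The proof is in Appendix~\ref{app:limit} and uses no mode expansion. Comparing
with Eq.~\eqref{eq:Wext}, we see that $\cN-\cW_2$ is constant outside the star,
and hence equal to $\fp\cN$. Therefore $\lambda_2$ is finite and
\begin{equation}
\lambda_2(\mu)\le\frac{8}{15}\fp\cN .
\label{eq:kin}
\end{equation}
The right-hand side involves neither the sound speed nor the buoyancy frequency.

\section{Relativistic stars}
\label{sec:GR}

In this section $h$, $\zeta$ and $y$ refer to the static solution.

\subsection{The interior}

We first add a boundary term to the kinetic integral,
\begin{equation}
I=3\cN+\Pi\,x\Big[(h+x\zeta)^2+h\zeta+\frac{2j}{E}h^2\Big].
\label{eq:I}
\end{equation}
Appendix~\ref{app:algebra} shows that $\dot I=(\Pi/E)\Sigma$, where, with
$\vartheta=E\zeta=2(1+x)h-y$,
\begin{equation}
\begin{aligned}
\Sigma={}&\big[u(1+2x-2x^2)+xD(4+x)+2j(2j-2x-5x^2)\big]h^2\\
&+2x(x+x^2+4j)\,h\vartheta+\Big[u+4x+\frac{x^4}{D-2j}\Big]\vartheta^2 .
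\end{aligned}
\label{eq:Sigma}
\end{equation}
The boundary term was chosen so that $\Sigma$ is convex in $(u,j)$ at fixed
$(x,h,y)$. We compare $I$ with the quadratic form $F=F_0h^2+F_1hy+F_2y^2$, where
\begin{equation}
\begin{gathered}
F_0=\frac52x+\frac{30}{7}x^2+\frac{31}{21}x^3+\frac{106}{105}x^4+F_*,\qquad
F_*=x^4c^2\Big(\frac43+4c+16c^2-32c^3\ln x\Big),\\
F_1=\frac74x-\frac37x^2+\frac{3x^3}{D},\qquad
F_2=-\frac{x(21+17x+6x^2)}{14D}.
\end{gathered}
\label{eq:F}
\end{equation}
The function $F_0$ integrates $\Sigma$ exactly for a pure tide in vacuum. The first
two orders in $x$ of $F_1$ and $F_2$ are fixed by the Kelvin term in
Eq.~\eqref{eq:main}. Their higher orders are a convenient choice.

\begin{lemma}
\label{lem:F}
Under (i)--(iii), $(\Pi/E)F-I$ is a non-decreasing function of $r$ that vanishes
at the centre.
\end{lemma}

\begin{proof}
The function is continuous and is $O(r^5)$ at the centre. The logarithmic
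derivative of $\Pi/E$ is $3-u$, so we must show that
\begin{equation}
\Delta\equiv\dot F+(3-u)F-\Sigma\ge0 .
\end{equation}
By Eq.~\eqref{eq:hy}, with primes denoting $\dd/\dd x$,
\begin{equation}
\begin{aligned}
\Delta+\Sigma={}&\big[\dot xF_0'+(9+8x-3u)F_0+SF_1\big]h^2\\
&+\big[\dot xF_1'+(6+4x-2u-2T)F_1-4F_0+2SF_2\big]hy\\
&+\big[\dot xF_2'+(3-u-4T)F_2-2F_1\big]y^2 .
\end{aligned}
\label{eq:Delta}
\end{equation}
At fixed $(x,h,y)$ the right-hand side is affine in $(u,j)$, so $\Delta$ is
concave. It is therefore enough to check the three vertices of the
triangle~\eqref{eq:triangle}, for $0<x\le1$ and $(h,y)$ in the
cone~\eqref{eq:cone}.

At $(u,j)=(0,0)$ the $h^2$ term cancels, since $-xDF_*'+(9+8x)F_*=4x^6/D$. One
finds $\Delta=y(\delta_1h+\delta_2y)$, with
\begin{equation}
\begin{gathered}
\delta_1=x\Big(\frac{45}{4}-\Gamma\Big),\qquad
\Gamma=\frac{x^2}{21}+12cx^2+\Big(\frac{4}{105}+4c\Big)x^3+\frac{4F_*}{x},\\
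\delta_2=-\frac92x+\frac92x^2+\frac{12}{7}x^3-\frac{6x^3+x^4}{D}.
\end{gathered}
\label{eq:deltas}
\end{equation}
We have $c\le1/3$ and $0\le-\ln x\le(1-3c)/c$. The parenthesis in $F_*$ is thus
at most $\frac43+4c+48c^2-96c^3$, which increases on $[0,1/3]$. Hence
\begin{equation}
0\le F_*\le\tfrac{40}{9}c^2x^4\le\tfrac12x^4 .
\label{eq:Fstar}
\end{equation}
It follows that $\Gamma<8$, so $\delta_1>0$. Moreover,
\begin{equation}
\begin{aligned}
(1+x)\delta_2+\tfrac25\delta_1
&=x^3\big(\tfrac{41}{210}+\tfrac65c\big)
+x^4\big(\tfrac{367}{525}-\tfrac35c\big)-\tfrac85F_*\\
&\ge x^4\big(\tfrac{41}{210}+\tfrac{367}{525}-\tfrac45\big)>0 .
\end{aligned}
\end{equation}
At this vertex we therefore have
\begin{equation}
\Delta\ge\delta_1\,y\,\Big(h-\frac{2y}{5(1+x)}\Big),
\label{eq:vac}
\end{equation}
which is positive in the cone. The other two vertices reduce to polynomial
inequalities in $x$, proved in Appendix~\ref{app:algebra}.
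\end{proof}

\subsection{The exterior}

For $r\ge R$ we have $\Pi/E=r^3$, and Lemma~\ref{lem:F} gives
\begin{equation}
I(r)\le r^3F-\int_R^r r^2\Delta\,\dd r .
\label{eq:Iout}
\end{equation}
The last factor in Eq.~\eqref{eq:vac} is at least $h_T$. Indeed, by
Eq.~\eqref{eq:hy},
\begin{equation}
\Big[\frac{1}{h_T}\Big(h-\frac{2y}{5(1+x)}\Big)\Big]^{\displaystyle\cdot}
=-\frac{2x^2y}{5(1+x)^2h_T}\le0,
\end{equation}
and the bracket tends to one at infinity. With Eq.~\eqref{eq:ext} we obtain
\begin{equation}
\Delta\ge\delta_1yh_T=\frac{15\lambda_0}{8M}\Big(\frac{45}{4}-\Gamma\Big).
\label{eq:Dout}
\end{equation}

We now take finite parts at $\mu=1/M$. Both $r^3F$ and $I-3\cN$ have the form
$r^3x[D^3a(c)h^2+b(c)hy+O(1)y^2]$. By Eq.~\eqref{eq:ext}, the finite part of such
an expression is
\begin{equation}
\tfrac14M^7[a]_8+M^2\lambda_0\Big[\tfrac32aw+\tfrac{15}{8}b\Big]_3 ,
\end{equation}
where $[\ \cdot\ ]_n$ is the non-logarithmic coefficient of $c^n$. The two cases
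are
\begin{equation}
\begin{aligned}
r^3F:&\quad a=\tfrac52-\tfrac{75}{7}c+\tfrac{43}{3}c^2-\tfrac{24}{5}c^3
+\frac{F_*}{xD^3}, & b&=\tfrac74+\frac{3c^2-\frac37c}{f},\\
I-3\cN:&\quad a=3-10c+12c^2-8c^3+4c^4, & b&=-1-\frac{2c(1-2c^2)}{f^2}.
\end{aligned}
\end{equation}
In both cases $[a]_8=0$. The values of $([aw]_3,[b]_3)$ are
$(\frac{6022}{735},\frac{30}{7})$ and $(\frac{214}{7},-20)$, respectively.
Combining Eqs.~\eqref{eq:kin}, \eqref{eq:Iout} and \eqref{eq:Dout}, with $C=M/R$,
we find
\begin{equation}
\frac{\lambda_2(1/M)}{\lambda_0}\le\frac{5R^3}{4M}
+M^2\Big[\frac{23458}{11025}+\frac13\fp\!\int_0^C\Gamma\,\frac{\dd c}{c^4}\Big].
\label{eq:almost}
\end{equation}

Write $\Gamma=\frac{1}{21}c^2+\frac{428}{35}c^3+c^4\Gamma_4$. From $x=c/f$ and
Eq.~\eqref{eq:Fstar}, for $c\le1/3$,
\begin{equation}
\begin{aligned}
f^3\Gamma_4&\le\tfrac{1}{21}f(12-16c)+48f(1-c)+\tfrac{4}{105}(6-12c+8c^2)
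+4+\tfrac{160}{9}c\\
&\le52.8-128.5\,c+98c^2\le53-96c=5+48f .
\end{aligned}
\end{equation}
With $x_R=M/(R-2M)\le1$, this gives
\begin{equation}
\fp\!\int_0^C\Gamma\,\frac{\dd c}{c^4}
\le-\frac{1}{21C}+\frac{428}{35}\ln C+53x_R+5x_R^2 .
\end{equation}
The bracket in Eq.~\eqref{eq:almost} is therefore at most
\begin{equation}
B(C)=3+\frac{19C}{1-2C}+\frac{428}{105}\ln C\le B(1/3)<18 .
\end{equation}
This proves Eqs.~\eqref{eq:main} and \eqref{eq:simple} at $\mu=1/M$.

To change the scale we need the coefficient of $\ln r$ in $3\cN$, which is the
same as in $I$. The two sides of Eq.~\eqref{eq:Iout} differ by a constant. The
logarithm in $F_*$ contributes $8M^7$, and the $c^3$ term of $\Gamma$ contributes
$\frac{15}{8}\cdot\frac{428}{35}M^2\lambda_0$. Terms of order $\lambda_0^2$ decay.
Multiplying by $8/45$ gives
\begin{equation}
\mu\frac{\dd\lambda_2}{\dd\mu}=-\frac{428}{105}M^2\lambda_0-\frac{64}{45}M^7,
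\label{eq:RG}
\end{equation}
and Eq.~\eqref{eq:main} follows for all $\mu$. Finally, for incompressible stars of
uniform density, $M\lambda_2/(R^3\lambda_0)$ tends to Kelvin's value $5/4$ as
$C\to0$. All other terms of Eq.~\eqref{eq:main}, and all changes of scheme, are
negligible in this limit. This completes the proof of Theorem~\ref{th:GR}.

\subsection{Comparison with existing results}

Equation~\eqref{eq:RG} was not an input, so it checks the calculation. Both
coefficients agree with the running obtained by matching to the worldline
effective theory~\cite{ADGKPS}; see also Ref.~\cite{Mandal} and Eq.~(16) of
Ref.~\cite{KR2}.

\begin{table}[t]
\centering\small
\begin{tabular}{lccccc}
\toprule
$C=M/R$ & $1/10$ & $1/6$ & $1/5$ & $1/4$ & $1/3$\\
\midrule
$5/(4C^3)$ & $1250$ & $270$ & $156.25$ & $80$ & $33.75$\\
$B(C)$, rounded up & $-4.0$ & $0.5$ & $2.8$ & $6.9$ & $17.6$\\
\bottomrule
\end{tabular}
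\caption{The ratio $\lambda_2(1/M)/(M^2\lambda_0)$ is at most the sum of the two
rows.}
\label{tab:numbers}
\end{table}

Table~\ref{tab:numbers} shows that the bound exceeds the pure Kelvin term by less
than $2\%$ for $C\le1/5$. For a barotropic star whose $f$-mode frequency is known,
bounds based on that frequency~\cite{KR,KR2,MS} come closer to the actual value.
For example, Ref.~\cite{KR2} quotes $M\omega_f=0.079$ at $\lambda_0=400M^5$, so
$(M\omega_f)^{-2}\simeq160$. Our bound at a typical compactness for such a star,
$C\simeq0.17$, is about $255$. In return, Theorem~\ref{th:GR} needs no mode
frequency and no spectral hypothesis. It also keeps the same value when the star
is stratified and the gap closes.

\section{Newtonian stars}
\label{sec:N}

\subsection{The sharp bound for every multipole}

Let $k_\ell$ be the dimensionless static Love number, and set $L=\ell(\ell+1)$.
For $0<s\le3$ define
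\begin{equation}
g(s)=\frac1\ell+\frac{s^2}{L}\int_0^1
\frac{z^{2\ell+6}\,\dd z}{\big[s/3+(1-s/3)z^3\big]^4},\qquad g(0)=\frac1\ell .
\label{eq:g}
\end{equation}

\begin{theorem}
\label{th:N}
For a Newtonian star satisfying (i) and (ii), and for every $\ell\ge2$,
\begin{equation}
\frac{\lambda_2}{\lambda_0}\le\tau^2\equiv(1+2k_\ell)\,
g\Big(\frac{3-4(\ell-1)k_\ell}{1+2k_\ell}\Big)\frac{R^3}{M}
\le\frac{1}{\omega_{\rm K}^2}.
\label{eq:Nsharp}
\end{equation}
The first inequality is sharp for each $0<k_\ell\le3/(4\ell-4)$. It is approached
by stratified stars that tend to a point mass inside a uniform envelope.
\end{theorem}

\begin{proof}
\emph{Reduction to the equilibrium tide.} Take the tidal potential $-r^\ell Y$,
with $Y$ of unit norm, and let $\mathbf f=\nabla(r^\ell Y)$. Up to a constant
factor, $\chi=\langle\mathbf f,(\mathcal K-\omega^2)^{-1}\mathbf f\rangle$, where
$\mathcal K$ is the pulsation operator on $L^2(\rho\,\dd^3r)$. This operator is
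self-adjoint, and it is non-negative on non-radial perturbations of a convectively
stable star~\cite{Lebovitz}. The equilibrium tide $\xi$ is the divergence-free
poloidal field whose radial part $r\varepsilon Y$ follows the displaced
equipotentials~\cite{Zahn}. It solves $\mathcal K\xi=\mathbf f$. The spectral
theorem then gives
\begin{equation}
\chi(\omega)=\int\frac{\omega'^2\,\dd\varrho(\omega')}{\omega'^2-\omega^2},
\quad\dd\varrho\ge0,\qquad
\frac{\lambda_2}{\lambda_0}=\frac{\|\xi\|^2-\|\xi_{\ker}\|^2}
{\langle\mathbf f,\xi\rangle},
\label{eq:spectral}
\end{equation}
where $\xi_{\ker}$ is the projection of $\xi$ on the kernel of $\mathcal K$. If
$\cS>0$ there are no poloidal zero modes with $\ell\ge2$, and $\xi_{\ker}=0$.

Set $s=\dot\varepsilon/\varepsilon-\ell+2$ and $d=4\pi r^3\rho/m$. The
Clairaut--Radau equation and its surface conditions~\cite{PW} are
\begin{equation}
\begin{gathered}
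\dot s=(3-s)(2\ell-2+s)-2d(s+\ell-1),\qquad s(0)=0,\\
1+2k_\ell=\frac{2\ell+1}{2\ell-2+s(R)}=\frac{M\varepsilon(R)}{R^{\ell+1}} .
\end{gathered}
\label{eq:radau}
\end{equation}
Let $N(r)$ and $Q(r)$ be $4\pi$ times the contributions of the ball of radius $r$
to $\|\xi\|^2$ and $\langle\mathbf f,\xi\rangle$. The horizontal amplitude of $\xi$
is $r\varepsilon(\ell+1+s)/L$, so
\begin{equation}
\dot N=d\,mr^2\varepsilon^2\Big[\frac{2\ell+1+2s}{\ell}+\frac{s^2}{L}\Big],\qquad
\dot Q=d\,mr^\ell\varepsilon\,(2\ell+1+s).
\end{equation}
By Eq.~\eqref{eq:radau}, $Q=mr^\ell\varepsilon(3-s)$.

\emph{The allowed region.} The density does not increase, so $d\le3$ and
$\dot d\le d(3-d)$. Writing
$\dot s=-s(2\ell-5+s+2d)+2(\ell-1)(3-d)$ shows that $s\ge0$. The quantity
$v=3-s-d$ vanishes at the centre, can only jump upward, and obeys
\begin{equation}
\dot v\ge-(d+s+2\ell-2)\,v ,
\label{eq:v}
\end{equation}
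with equality where $\rho$ is constant. Hence $0\le d\le3-s$.

\emph{Properties of $g$.} Consider the flow $\dot s=-s(3-s)$, which is
Eq.~\eqref{eq:radau} with $v=0$. With $z=r/R$, the solution ending at $s_R$ is
$s=s_R/\hat m$, where $\hat m=s_R/3+(1-s_R/3)z^3$. The weight
$W=z^{2\ell+7}/\hat m^2$ rises from $0$ to $1$ and obeys
$\dot W=(2\ell+1+2s)W$. Equation~\eqref{eq:g} says that
$g(s_R)-1/\ell=L^{-1}\int_0^1Ws^2\,\dd z/z$. The flow is scale invariant, so
differentiating along it gives
\begin{equation}
(2\ell+1+2s)(g-1/\ell)-s(3-s)g'=s^2/L .
\label{eq:gODE}
\end{equation}
The same formula shows that $g(s_R)-1/\ell$ is the average, with measure $\dd W$,
of the increasing function $s^2/[L(2\ell+1+2s)]$ over values $s\ge s_R$. By
Eq.~\eqref{eq:gODE}, this implies $g'\ge0$. Also,
$(Ws)^{\displaystyle\cdot}=Ws(2\ell-2+3s)\ge\frac13(2\ell+7)Ws^2$ for $s\le3$.
Therefore
\begin{equation}
g(s)\le\frac1\ell+\frac{3s}{L(2\ell+7)}\le\frac{2\ell-2+s}{2\ell(\ell-1)} .
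\label{eq:glinear}
\end{equation}

\emph{The bound.} Let $U=mr^2\varepsilon^2(3-s)g(s)$. Then
\begin{equation}
\frac{\dot U}{mr^2\varepsilon^2}
=(d+2\ell-2+2s)(3-s)g+\big[(3-s)g'-g\big]\dot s ,
\end{equation}
so $(\dot U-\dot N)/(mr^2\varepsilon^2)$ is affine in $d$. At $d=3-s$ it vanishes
by Eq.~\eqref{eq:gODE}. At $d=0$ it equals
$(3-s)[sg+(3-s)(2\ell-2+s)g']\ge0$. Hence $N\le U$, and
$\lambda_2/\lambda_0\le U(R)/Q(R)=\tau^2$. Equation~\eqref{eq:glinear} gives the
second inequality of~\eqref{eq:Nsharp}, and for $\ell=2$ it gives
Eq.~\eqref{eq:Nintro}.

\emph{Sharpness.} The uniform sphere attains the bound at $s_R=0$. For $0<s_R<3$,
put a uniform core of mass $s_RM/3$ and radius $r_c$ inside a uniform envelope. In
the envelope, equality in Eq.~\eqref{eq:v} gives $v\le3(r_c/r)^{2\ell-2}$. As
$r_c\to0$, the function $s$ therefore tends to the solution with $v=0$, for which
$N=U$. Since $\varepsilon\le\varepsilon(R)$, dominated convergence gives
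$N(R)/Q(R)\to\tau^2$. Finally, approximate each two-layer profile by smooth,
strictly decreasing ones, and take $c_s$ large enough that $\cS>0$. The solution
of Eq.~\eqref{eq:radau} converges under this approximation, and for these stars
$\lambda_2/\lambda_0=N(R)/Q(R)$.
\end{proof}

\subsection{Euclidean response and Schwarz--Pick}

Let $\lambda_{\rm E}(\nu)=\chi(i\nu)$ and $\Phi=\nu\lambda_{\rm E}$. The master
inequality of Ref.~\cite{KR} is $|\dd\ln\Phi/\dd\ln\nu|\le1$. For the stars of
Theorem~\ref{th:N} it improves, at every $\nu>0$, to
\begin{equation}
\frac{\omega_{\rm K}^2-\nu^2}{\omega_{\rm K}^2+\nu^2}
\le\frac{1-\tau^2\nu^2}{1+\tau^2\nu^2}
\le\frac{\dd\ln\Phi}{\dd\ln\nu}\le1 .
\label{eq:SP}
\end{equation}
To see this, set $t=(1+\nu^2/\omega'^2)^{-1}$ in Eq.~\eqref{eq:spectral}, so that
$\lambda_{\rm E}=\int t\,\dd\varrho$. Since $t$ is convex in $\omega'^{-2}$,
Jensen's inequality and Theorem~\ref{th:N} give
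$\lambda_{\rm E}\ge\lambda_0/(1+\tau^2\nu^2)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\frac{\dd\ln\Phi}{\dd\ln\nu}=\frac{2}{\lambda_{\rm E}}\int t^2\dd\varrho-1
\ge\frac{2\lambda_{\rm E}}{\lambda_0}-1 ,
\end{equation}
which proves the lower bounds. The upper bound follows from $t\le1$. The uniform
incompressible sphere saturates the lower bounds at all frequencies.

Theorem~\ref{th:N} also limits the low-frequency modes themselves. By Markov's
inequality, all modes with frequency below $\omega_0$ together supply at most a
fraction $\tau^2\omega_0^2$ of the static Love number.

\section{Conclusions}
\label{sec:conclusions}

The dynamical Love number of a fluid star is bounded by its mass, radius and
static Love number alone. The bound survives the accumulation of $g$-modes
because the whole spectrum contributes to $\lambda_2$ no more than the kinetic
integral of the equilibrium tide. In general relativity this leads to
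Eq.~\eqref{eq:main}, with no post-Newtonian expansion and no assumption on the
response at high frequency. In Newtonian gravity it leads to the sharp
bound~\eqref{eq:Nsharp} and to the stronger Schwarz--Pick
inequality~\eqref{eq:SP}.

The relativistic theorem covers the electric quadrupole of non-rotating perfect
fluids without light rings. It does not cover viscous or elastic matter, or black
holes. Its leading constant is optimal, but we do not claim this for the
non-logarithmic term of order $M^2\lambda_0$. We have not evaluated the two
universal numbers $a_1$ and $a_2$ that convert our scheme to dimensional
regularization. They do not affect the Kelvin term.

\appendix

\section{The low-frequency limit without a gap}
\label{app:limit}

We prove Lemma~\ref{lem:kin}. At $\omega=i\nu$ the equations are real, so we may
take $X$ real. For now let $X_0$ be the multiple of the equilibrium tide with
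$h_0(R)=h(R)$, possibly zero. We use the norm
\begin{equation}
\|X\|^2=\int_0^R\Big[h^2+\zeta^2+\frac{\beta^2}{x^2}
+\frac ux(\varepsilon^2+V^2)\Big]r^4\dd r .
\end{equation}
The ratio $x/r^2$ is bounded above and below by positive constants, so
$\Omega^2/x=O(\nu^2)$ uniformly. Also $u/x\le3$. All implied constants depend only
on the background.

\paragraph{Decomposition.}
Define $\hat X=(0,0,\hat\beta,\hat\varepsilon,\hat V)$ by
\begin{equation}
\hat\varepsilon=-\frac Px,\qquad \hat\beta=\frac23u\hat\varepsilon,\qquad
\hat V=V-V_{\rm eq}-\frac{\Omega^2\Xi}{12x^2},
\end{equation}
where $\Xi=EK-(1+x)\beta+2(x^2+2x+E-1)V+2xE\varepsilon$. In this appendix
$\beta_{\rm eq}$ and $V_{\rm eq}$ are the expressions~\eqref{eq:eqtide} evaluated
on the $(h,\zeta)$ of $X$. The function $\hat\beta$ is proportional to $\Delta p$,
so it is continuous and vanishes at $R$. Equations~\eqref{eq:Eu1} and
\eqref{eq:E4} become
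\begin{equation}
\varepsilon=h+\hat\varepsilon+\frac{\Omega^2V}{x},\qquad
\beta=\beta_{\rm eq}+\hat\beta+\frac{\Omega^2}{3x}(\beta-EK).
\label{eq:split}
\end{equation}
From Eqs.~\eqref{eq:clairaut}, \eqref{eq:E1} and \eqref{eq:E3} we compute
\begin{align*}
\cL\beta_{\rm eq}&=E(H+K)+4uV_{\rm eq}\\
&\quad+\frac{\Omega^2}{3x}\Big\{\frac{x^2+E-1}{x}\big[2uV+EK-(1-x)\beta\big]
+(2E+x-x^2)\beta\Big\},\\
\cL\Big[\frac{\Omega^2}{3x}(\beta-EK)\Big]
&=\frac{\Omega^2}{3x}\Big\{\frac{x+E-1-u(1+x)}{x}(\beta-EK)+4uV\\
&\qquad\qquad+E\big[(1-x-u)K-3\beta+2u\varepsilon\big]\Big\}.
\end{align*}
The two braces add up to $u\Xi/x$. Subtracting both equations from
Eq.~\eqref{eq:E3} leaves
\begin{equation}
\cL\hat\beta=4u\hat V .
\label{eq:hatrel}
\end{equation}

Now view Eq.~\eqref{eq:clairaut} as the static system for $(h,\zeta)$ with a
source $J$. Its norm in $L^2(r^4\dd r)$ is $O(\nu^2)\|X\|$. The homogeneous
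solutions behave as $r^0$ and $r^{-5}$ at the centre. Variation of constants
therefore bounds $|h-h_0|+|\zeta-\zeta_0|$ by a constant times
\begin{equation}
\int_r^R|J|\frac{\dd r'}{r'}+\frac{1}{r^5}\int_0^r|J|r'^4\dd r'
+\frac{1}{R^5}\int_0^R|J|r'^4\dd r' .
\label{eq:hardy}
\end{equation}
These three operators are bounded on $L^2(r^4\dd r)$, by Hardy's inequalities and
the Cauchy--Schwarz inequality. Together with Eq.~\eqref{eq:split} and the
definition of $\hat V$, this gives
\begin{equation}
\|X-X_0-\hat X\|=O(\nu^2)\|X\| .
\label{eq:rem}
\end{equation}

\paragraph{The sign.}
For any $X'=(h',\zeta',\beta',\varepsilon',V')$ define
\begin{equation}
\langle\hat X,X'\rangle=\int_0^R\Pi\,u
\Big[\hat\varepsilon\Big(\varepsilon'-\frac{\beta'}{E}\Big)
+\frac{6\hat VV'}{E}\Big]\frac{\dd r}{r}.
\end{equation}
This pairing is bounded by a constant times $\|\hat X\|\,\|X'\|$. By
Eq.~\eqref{eq:triangle} and (iii), $u\le x+E-1\le E$. Hence
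$\hat\varepsilon(\hat\varepsilon-\hat\beta/E)\ge\hat\varepsilon^2/3$, and
$\langle\hat X,\hat X\rangle$ is at least a positive constant times
$\|\hat X\|^2$. A similar positivity condition occurs in the variational principle
of Detweiler and Ipser~\cite{DI}.

Divide Eq.~\eqref{eq:Eu2} by $\omega^2=-\nu^2$ and multiply it by
$\mathcal B=re^\phi E^{-1/2}\hat\beta$. By Eq.~\eqref{eq:hatrel},
$\dd\mathcal B/\dd r=4ue^\phi E^{-1/2}\hat V$. Integrating by parts, we obtain
\begin{equation}
\frac23\langle\hat X,X\rangle=\frac{1}{\nu^2}
\Big[\int_0^R\cS\,P\,\mathcal B\,\dd r
+\sum_{\rm jumps}\mathcal B\,(P_+-P_-)\Big]\le0 .
\label{eq:sign}
\end{equation}
The end-point terms vanish because $\mathcal B$ does. The sign follows from (ii).
Indeed, $\mathcal B$ is a negative multiple of $(\rho+p)P$, which is continuous,
and $1/(\rho+p)$ increases outward across each internal jump.

Equations~\eqref{eq:rem} and \eqref{eq:sign} imply
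$\|\hat X\|=O(\|X_0\|+\nu^2\|X\|)$. For small $\nu$ it follows that
$\|X\|=O(\|X_0\|)$. In particular $X_0\ne0$, and we can normalize $X$ as in the
lemma. Then $X$ and $\hat X$ are bounded, and
$\langle\hat X,X_0\rangle\le O(\nu^2)$. Equation~\eqref{eq:hardy} at $r=R$ shows
that the surface data differ from the static ones by $O(\nu^2)$. The same then
holds at any fixed exterior radius.

\paragraph{The Wronskian.}
Let $\cD A=\dot A+(3+u-2x)A$, so that $\Pi\,\cD A=(\Pi A)^{\displaystyle\cdot}$.
The static combination $\sigma=(1+x)h_0+x^2\zeta_0$ satisfies
\begin{equation}
\dot\sigma=E[2(1+x)\zeta_0-h_0],\qquad 3V_0=E\zeta_0+\sigma,\qquad
\tfrac32\beta_0=Eh_0-2xE\zeta_0-(1-x)\sigma .
\end{equation}
With Eq.~\eqref{eq:hatrel}, these relations give
\begin{equation}
u\Big[\hat\varepsilon\Big(h_0-\frac{\beta_0}{E}\Big)+\frac{6\hat VV_0}{E}\Big]
-2q[\hat X]=\cD\Big(\frac{\hat\beta\sigma}{2E}\Big).
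\end{equation}
The right-hand side integrates to zero against $\Pi\,\dd r/r$. Integrating
Eq.~\eqref{eq:green} from $\cW(0)=0$ and using Eq.~\eqref{eq:rem}, we find for
$r\ge R$
\begin{equation}
\cW(r)/\omega^2=\cN(r)+\tfrac12\langle\hat X,X_0\rangle+O(\nu^2).
\end{equation}
The lemma follows with $\mathcal G=\max\{0,-\frac12\langle\hat X,X_0\rangle\}$.
\qed

\section{Total derivatives and the polynomial inequalities}
\label{app:algebra}

\paragraph{Derivation of Eq.~\eqref{eq:Sigma}.}
Inserting Eq.~\eqref{eq:eqtide} into Eq.~\eqref{eq:green} gives
\begin{align*}
3q[X_0]={}&(x^2+E-1)h^2+\big[u(1+x)-4xE-E+1-x-2x^2+2x^3\big]h\zeta\\
&+\big[u(E+x^2)+2xE-5x^2E+x^2(1-x)^2\big]\zeta^2 .
\end{align*}
The static equations imply
\begin{align*}
\cD(xh^2)&=(u+2j-4x^2)h^2+4xEh\zeta,\\
\cD(x^2h\zeta)&=2x^2\big[h^2+(1-x)h\zeta+E\zeta^2\big],\\
\cD(x^3\zeta^2)&=4x^3h\zeta+x^2(2x+E-1-u)\zeta^2,\\
\cD(xh\zeta)&=2xh^2+\big[E-1+x-u(1+x)\big]h\zeta+2xE\zeta^2 .
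\end{align*}
Adding them with weights $1,2,1,1$ to $3q[X_0]$ gives
\[
(u+4x+x^2)h^2+2x^2(1+x)h\zeta+\big[(u+4x)E+x^4\big]\zeta^2 .
\]
Multiply this by $E$ and add
$2E\,\cD(jxh^2/E)=2j\,\cD(xh^2)+2(2j-ux)xh^2$. The result is
Eq.~\eqref{eq:Sigma}.

\paragraph{Removing the logarithm.}
At the vertex $(3x,0)$ we have $\dot x=x(2+x)$, $S=12+12x$ and $T=4+x$. At $(x,x)$
we have $\dot x=x(2-x)$, $S=12+20x$ and $T=4+x$. Split
\begin{equation}
F_0=\tfrac52x+\tfrac{30}{7}x^2+\tfrac{10}{7}x^3+x^4+\tilde F,\qquad
\tilde F=\tfrac{1}{21}x^3+\tfrac{1}{105}x^4+F_* .
\end{equation}
The derivative of $F_*/x^4$ with respect to $c$ is
$\frac83c+12c^2+(64-32x)c^3-160c^4\ln x$, which is positive. Hence
$x\tilde F'\ge3\tilde F\ge0$. Using $y\le2(1+x)h$, the contribution of $\tilde F$
to Eq.~\eqref{eq:Delta} is at least $(7-6x)\tilde Fh^2\ge0$ at both vertices.
Dropping it, we have
\begin{equation}
\frac{28D^2}{x}\,\Delta\ge A_0h^2-A_1hy+A_2y^2
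\end{equation}
with polynomials $A_i(x)$. It remains to show that $A_2>0$ and
$4A_0A_2-A_1^2\ge0$ on $[0,1]$.

\paragraph{The vertex $(3x,0)$.}
Here
\begin{align*}
A_0&=378+1416x+1816x^2+1692x^3+2148x^4+1552x^5+112x^6,\\
A_1&=504+1635x+1724x^2+1808x^3+1344x^4+224x^5,\\
A_2&=168+498x+342x^2+404x^3+64x^4,
\end{align*}
and
\begin{align*}
(4A_0A_2-A_1^2)/x={}&56448+147111x-157512x^2-555856x^3+78912x^4\\
&+669024x^5+618304x^6+594816x^7-23808x^8-21504x^9 .
\end{align*}
The $x^3$ term is dominated by the $x$ and $x^5$ terms, because
$2\sqrt{147111\cdot669024}>627000$. The inequality $x^2\le\frac13+\frac43x^6$
between the geometric and arithmetic means gives
$157512x^2\le52504+210016x^6$, so the $x^2$ term is dominated by the constant and
$x^6$ terms. The last two terms are dominated by the $x^7$ term.

\paragraph{The vertex $(x,x)$.}
Here
\begin{align*}
A_0&=658+3320x+6160x^2+5852x^3+3564x^4+432x^5-1232x^6-448x^7,\\
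A_1&=728+3105x+4116x^2+2864x^3+1504x^4-448x^5-448x^6,\\
A_2&=224+722x+466x^2+452x^3+56x^4-112x^5,
\end{align*}
so $A_2>0$ on $[0,1]$, and
\begin{align*}
4A_0A_2-A_1^2={}&59584+354144x+700111x^2+681272x^3+809392x^4\\
&+910208x^5+110880x^6-304192x^7-640512x^8\\
&-648704x^9-132608x^{10}+50176x^{11}.
\end{align*}
On $[0,1]$ the first seven terms add up to at least $3625591x^6$, while the
negative terms have total magnitude at most $1726016x^6$. This completes the proof
of Lemma~\ref{lem:F}. \qed

\end{document}
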